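\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\inc}[1]{\bigl[#1\bigr]_z^{z'}}

\begin{document}

\title{Singular Parabolic Equations with Gradient-Dependent Noise:\\
A Sharp Nagumo Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which growth of the nonlinearity in
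\[
(\partial_t-\Delta)u=F(u,\nabla u)\,\xi
\]
rules out gradient blow-up for all space-time distributions $\xi$ of regularity $-\beta$. The result holds in every dimension and throughout the subcritical range $0<\beta<1$, with renormalisation where it is needed. If $F$ grows like $|p|\,\mu(|p|)$ in the gradient variable, the criterion is
\[
\int^\infty\mu(s)^{-1/(1-\beta)}\,ds=\infty .
\]
For $\beta=0$ this is Nagumo's condition, and for power nonlinearities it singles out the exponent $2-\beta$. The Lipschitz estimate comes from doubling the variables, with local solutions of the singular equation as test functions. When the integral converges we construct gradient blow-up. In particular, Issoglio's quadratic equation can explode, which answers a question of Chamorro and Issoglio.
\end{abstract}

\section{Introduction}

This paper is concerned with the global solvability of scalar equations
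\begin{equation}\label{eq:main}
(\partial_t-\Delta)u=\sum_{a=1}^{a_0}F_a(u,\nabla u)\,\xi_a+H(t,x,u,\nabla u),
\qquad u(0,\cdot)=u_0,
\end{equation}
on $[0,T]\times\R^d$. The noises $\xi_a$ are distributions of parabolic H\"older regularity $-\beta$, where $\beta\in(0,1)$, and we write $\alpha:=1-\beta$. By power counting, $\nabla u$ has regularity $\alpha$. The products in \eqref{eq:main} are thus of Young type if $\beta<1/2$. For larger $\beta$ they require an enhanced and possibly renormalised noise, and at $\beta=1$ the equation stops being subcritical. Regularity structures \cite{Hai,BHZ,BCCH} provide local solutions for all $\beta<1$.

For a bounded right-hand side $\psi(|\nabla u|)$, the classical condition for a gradient bound is Nagumo's, $\int^\infty s\,ds/\psi(s)=\infty$ \cite{Nag}. It can be proved sufficient by doubling the space variable \cite{Kru,IL,PP}. We ask what replaces it when the coefficient is a distribution.

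The equation $(\partial_t-\Delta)u=F(\nabla u)\xi$ was studied by Issoglio \cite{Iss} for $\beta<1/2$. She obtained local solutions for quadratic $F$, and global ones for Lipschitz $F$ of sublinear growth. Whether the solution explodes in the quadratic case is recorded as an open question in \cite{CI}. Funaki and Xie \cite{FX} proved global existence for a quasilinear version on the circle with time-independent noise, under a structural relation which forces $F$ to be Lipschitz.

More is known when the noise does not multiply a nonlinear function of the gradient. For a linear drift $\xi\cdot\nabla u$ with $\beta<2/3$, Zvonkin's transformation removes the singular term. This is the basis of the global theory in \cite{ZZZ}, and in \cite{BPSV} it is combined with singular test functions and doubling of variables. Recently, global existence in the full subcritical regime was proved for the generalised parabolic Anderson model \cite{ES} and for the generalised KPZ equation \cite{SS}. There the noise coefficient depends on $u$ only, and a bound on $\|u\|_\infty$ is enough to continue the solution. For \eqref{eq:main} neither route is available. A change of the space variable does not remove a term that is nonlinear in $\nabla u$, and we will see that the gradient can explode while $u$ stays small.

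The following heuristic explains the criterion. Suppose that $|F_a|\lesssim|p|\mu(|p|)$. The noise changes a slope $s$ by an amount comparable to $s$ over distances of order $\ell(s)=\mu(s)^{-1/\alpha}$. Passing from slope $s$ to slope $2s$ should therefore use up an amount $s\ell(s)$ of the oscillation of $u$. If $\int^\infty\ell(s)\,ds=\infty$, a bounded solution cannot afford this at all scales.

To turn this into a proof, each slope has to be treated at its own scale $\ell(s)$, where the solution itself has no useful regularity. As in \cite{BPSV}, we test against solutions of a singular equation instead of smooth functions. Our test functions solve the full nonlinear equation, for a time $\ell(s)^2$, starting from Lipschitz envelopes of $u$ with slope of order $s$. We show that they stay close to the heat flow. The rest of the argument uses only this consistency and the comparison principle, in the spirit of \cite{BS}. One step of the reflection coupling \cite{LR} then takes the place of the Ishii--Lions lemma.

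We now state the results. Smooth models $\Pi$, their norm, and the renormalised equation \eqref{eq:ren} attached to them are defined in Section~\ref{sec:prelim}. Assumption~G says that $F_a$ grows like $|p|\mu(|p|)$ and $H$ like $|p|\mu(|p|)^{1/\alpha}$. Assumption~N is the condition $\int^\infty\mu^{-1/\alpha}=\infty$. We suppose throughout that $1/\alpha\notin\mathbb N$; a noise at one of the excluded values is covered by increasing $\beta$ slightly.

\begin{theorem}\label{thm:global}
Let Assumptions G and N hold, and let $T,Z,L>0$. There is $M<\infty$ such that, for every smooth model with $\|\Pi\|\le Z$ and every $u_0\in C_b^\infty(\R^d)$ with $\|u_0\|_{W^{1,\infty}}\le L$, the solution of \eqref{eq:ren} exists on $[0,T]$ and
\[
\|u(t)\|_{W^{1,\infty}}+t^{\alpha/2}[\nabla u(t)]_\alpha\le M,\qquad 0<t\le T .
\]
\end{theorem}

\begin{theorem}\label{thm:blowup}
Let $a_0=1$, $H=0$, and let $F=F(p)$ satisfy Assumption G. Suppose that $F(se_1)\ge c\,s\mu(s)$ for some $c>0$ and all large $s$, and that Assumption N fails. Let $\xi^n$ be mollifications, by even mollifiers, of
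\[
\xi=\partial_{x_1}|\sin\pi x_1|^\alpha\in\cC^{-\beta}.
\]
Then the canonical models of $\xi^n$ have bounded norms. Nevertheless, for all $T,\delta>0$ there is a smooth periodic $u_0$ with $\|u_0\|_\infty\le\delta$ whose solutions satisfy $\sup_{t\le T}\|\nabla u^n(t)\|_\infty\to\infty$. The supremum is read as $\infty$ if $u^n$ explodes by time $T$.
\end{theorem}

With $\jb p=(1+|p|^2)^{1/2}$, the nonlinearity $F(p)=\jb p^m$ therefore admits a gradient bound for all noises exactly when $m\le2-\beta$. For $F(p)=\jb p^{2-\beta}\log^\gamma(1+\jb p)$ the condition is $\gamma\le1-\beta$.

\begin{corollary}\label{cor:young}
Let $\beta<\gamma<1-\beta$ and $H=0$. Under Assumptions G and N, for all $\xi_a\in L^\infty_T\cC^{-\beta}(\R^d)$ and $u_0\in\cC^{2-\beta}(\R^d)$, equation \eqref{eq:main} has a unique mild solution in $C_T\cC^{1+\gamma}$. For $F(p)=|p|^2$, in every dimension and for every $T>0$, there are $\xi\in\cC^{-\beta}$ and $u_0\in C_b^\infty$ for which no such solution exists on $[0,T]$.
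\end{corollary}

\begin{corollary}\label{cor:spde}
Let $\beta\in(0,1)$ and $H=H(u,p)$, and let Assumptions G and N hold. For every admissible model on $\R\times\mathbb T^d$ that is a limit of smooth admissible models, and every $u_0\in\cC^{2-\beta}(\mathbb T^d)$, the solution of \eqref{eq:main} in the sense of regularity structures is global.
\end{corollary}

Corollary~\ref{cor:spde} applies almost surely to the BPHZ model of any noise covered by \cite{CH,HS}. The criterion is sharp over the class of all noises of a given regularity. We do not claim that it is sharp for each individual random field.

Section~\ref{sec:prelim} introduces models and the assumptions. Section~\ref{sec:test} constructs the test functions. Theorem~\ref{thm:global} is proved in Section~\ref{sec:doubling} and Theorem~\ref{thm:blowup} in Section~\ref{sec:blowup}. The Appendix recalls the local theory and deduces the two corollaries.

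\section{Preliminaries}\label{sec:prelim}

We write $\cC^\gamma=B^\gamma_{\infty,\infty}$ and $[\,\cdot\,]_\alpha$ for the spatial H\"older seminorm. For $z=(t,x)$ let $|z|=|t|^{1/2}+|x|$. Let $\cB$ be the set of smooth $\varphi$ supported in $\{t\le0,\ |z|\le1\}$ with $\|\varphi\|_{C^1}\le1$, and put
\[
\varphi_z^\lambda(t',x')=\lambda^{-d-2}\varphi\bigl(\lambda^{-2}(t'-t),\lambda^{-1}(x'-x)\bigr),
\qquad \cB_z^\lambda=\{\varphi_z^\lambda:\varphi\in\cB\}.
\]
The pairing of $f$ with a test function $\psi$ is written $f(\psi)$. Let $G$ be the heat kernel. Fix a kernel $K$ which is smooth away from the origin, supported in $\{t\ge0,\ |z|\le1/2\}$, and equal to $G$ for $|z|\le1/4$. Finally, let $N$ be the integer with
\[
N\alpha<1<(N+1)\alpha .
\]

\subsection{Trees and models}

Let $\cT$ be the smallest set containing all formal monomials
\[
\tau=\Xi_a\,I_{i_1}(\tau_1)\cdots I_{i_k}(\tau_k),\qquad k\ge0,\quad 1\le i_j\le d,\quad \tau_j\in\cT,
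\]
where the factors commute. Let $|\tau|$ be the number of symbols $\Xi$ in $\tau$, and $\cT_N=\{\tau:|\tau|\le N\}$. Define recursively
\[
\Upsilon^\tau(v,p)=\frac1{m(\tau)}\,\partial_{p_{i_1}}\cdots\partial_{p_{i_k}}F_a(v,p)\prod_{j=1}^k\Upsilon^{\tau_j}(v,p),
\qquad
\Upsilon=\sum_{\tau\in\cT_N}\Upsilon^\tau\,\tau .
\]
Here $m(\tau)$ is the product of the factorials of the multiplicities of the distinct factors $I_{i_j}(\tau_j)$. Given real numbers $g(i,\tau)$, we define a linear map on the span of $\cT$ by
\[
\Gamma^g\tau=\Xi_a\prod_{j=1}^k\bigl(I_{i_j}(\Gamma^g\tau_j)+g(i_j,\tau_j)\bigr),
\]
with $I_i$ extended linearly.

\begin{definition}[Smooth model]\label{def:model}
A smooth model is a family of functions $\Pi_z\tau$, $\tau\in\cT_N$, such that $(z,y)\mapsto(\Pi_z\tau)(y)$ is of class $C_b^\infty$ on bounded time intervals and
\[
\Pi_z=\Pi_{z'}\Gamma^{g_{z'z}},\qquad
g_{z'z}(i,\tau):=(\partial_iK*\Pi_z\tau)(z')-(\partial_iK*\Pi_z\tau)(z).
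\]
Its norm $\|\Pi\|$ is the least $Z\ge1$ such that
\begin{equation}\label{eq:norm}
|(\Pi_z\tau)(\psi)|\le Z\lambda^{\alpha|\tau|-1},\qquad
|g_{z'z}(i,\tau)|\le Z|z-z'|^{\alpha|\tau|}
\end{equation}
for all $\tau\in\cT_N$, $\lambda\le1$, $\psi\in\cB_z^\lambda$ and $z,z'\in[0,T]\times\R^d$ with $|z-z'|\le1$.
\end{definition}

The smooth admissible models of \cite{Hai,BHZ}, restricted to $\cT_N$, are of this form, and their norm controls $\|\Pi\|$. The equation attached to a smooth model is
\begin{equation}\label{eq:ren}
(\partial_t-\Delta)u=\sum_{\tau\in\cT_N}\Upsilon^\tau(u,\nabla u)\,c_\tau+H(t,x,u,\nabla u),
\qquad c_\tau(z):=(\Pi_z\tau)(z).
\end{equation}
The \emph{canonical model} of smooth noises $\xi_a$ is $(\Pi_z\tau)(y)=\xi_a(y)\prod_jg_{yz}(i_j,\tau_j)$. For it, $c_\tau=0$ when $|\tau|\ge2$, and \eqref{eq:ren} is \eqref{eq:main}. For a renormalised model the $c_\tau$ with $|\tau|\ge2$ are the counterterms. They are not bounded in terms of $\|\Pi\|$.

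\subsection{The standing assumptions}

\paragraph{Assumption G (Growth).}
The functions $F_a$ and $H$ are smooth. All their derivatives are bounded for bounded $(v,p)$, uniformly in $(t,x)$. There are $C_0\ge2$ and a nondecreasing $\mu:[0,\infty)\to[1,\infty)$ with $\mu(2s)\le C_0\mu(s)$ such that, for $j\le1$ and $|k|\le N$,
\[
|\partial_v^j\partial_p^kF_a(v,p)|\le C_0\jb p^{1-|k|}\mu(|p|),
\qquad
|H(t,x,v,p)|\le C_0\jb p\,\mu(|p|)^{1/\alpha}.
\]

\paragraph{Assumption N (Nagumo).}
$\displaystyle\int_1^\infty\mu(s)^{-1/\alpha}\,ds=\infty$.

\medskip
For the term $H$, Assumption N is the classical Nagumo condition. From now on Assumption G is in force and $\|\Pi\|\le Z$. The constants $C,c>0$ depend only on $d,a_0,\beta,K,C_0$ and $Z$, unless stated otherwise.

The function $\Upsilon^\tau$ is a product of $|\tau|$ derivatives of the $F_a$, of total order $|\tau|-1$. Hence, for $\tau\in\cT_N$,
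\begin{equation}\label{eq:ups}
|\partial_v^j\partial_p^k\Upsilon^\tau(v,p)|\le C\jb p^{1-|k|}\mu(|p|)^{|\tau|},
\qquad j\le1,\quad |k|\le N+1-|\tau| .
\end{equation}

Equation \eqref{eq:ren} is a classical semilinear equation. For data in $C_b^\infty$ it has a unique local solution in $C_b^\infty$, which continues as long as $\|u(t)\|_{W^{1,\infty}}$ stays bounded. The difference of two solutions solves a linear equation with bounded coefficients. So ordered data give ordered solutions for as long as both exist.

\section{Local solutions as test functions}\label{sec:test}

The goal of this section is the following estimate. Its constants depend on the data only through the slope, with the scaling predicted in the introduction. Assumption N is not used.

\begin{proposition}[Consistency]\label{prop:test}
There are $\eps_0\in(0,1)$ and $C_1\ge1$ with the following property. Let $s\ge1$ and $0\le t_0<t_0+h\le T$ satisfy
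\[
\eps:=\mu(s)h^{\alpha/2}\le\eps_0,\qquad s\sqrt h\le1 .
\]
Let $\phi\in C_b^\infty$ with $\|\nabla\phi\|_\infty\le s$. Then the solution of \eqref{eq:ren} with $u(t_0)=\phi$ exists on $[t_0,t_0+h]$, and at time $t_0+h$
\[
\|u-e^{h\Delta}\phi\|_\infty\le C_1\eps s\sqrt h,\qquad
\|\nabla u-\nabla e^{h\Delta}\phi\|_\infty\le C_1\eps s,\qquad
[\nabla u]_\alpha\le C_1sh^{-\alpha/2}.
\]
\end{proposition}

This does not follow by rescaling the usual local theory. The higher derivatives of $p\mapsto F_a(v,sp)/(s\mu(s))$ need not stay bounded near $p=0$ as $s\to\infty$. We avoid them by measuring only the error in an Euler expansion of $\nabla u$. This device goes back to Davie \cite{Dav} for rough differential equations; see \cite{BC,Ying} for unbounded coefficients. Given $g$, set
\[
\Phi^g_i(v,p)=p_i+\sum_{\tau\in\cT_N}\Upsilon^\tau(v,p)\,g(i,\tau).
\]
The next lemma is a quantitative form of the coherence property of \cite{BCCH}. We write $(\,\cdot\,)_\tau$ for the coefficient of $\tau$.

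\begin{lemma}\label{lem:euler}
Let $s\ge1$, $|p|\le2s$, and $|g(i,\tau)|\le Zr^{\alpha|\tau|}$ for $\tau\in\cT_N$. If $\eta:=\mu(s)r^\alpha\le c$, then $|\Phi^g(v,p)-p|\le Cs\eta$ and $|\Phi^g(v,p)|\le4s$. Moreover, for $\tau\in\cT_N$,
\[
\bigl|\Upsilon^\tau\bigl(v,\Phi^g(v,p)\bigr)-\bigl(\Gamma^g\Upsilon(v,p)\bigr)_\tau\bigr|
\le Cs\,\mu(s)^{|\tau|}\eta^{N+1-|\tau|}.
\]
\end{lemma}

\begin{proof}
We fix $v$ and drop it from the notation. Put $g(i,\tau)=0$ for $|\tau|>N$. Let $g^\theta(i,\tau)=\theta^{|\tau|}g(i,\tau)$ and $q(\theta)=\Phi^{g^\theta}(p)$. We first show that $(\Gamma^{g^\theta}\Upsilon(p))_\tau$ is the Taylor polynomial of degree $N-|\tau|$ of $\theta\mapsto\Upsilon^\tau(q(\theta))$ at $0$.

Consider formal series in $\theta$ and the $I_i(\tau)$, graded by the number of noises plus the power of $\theta$. Smooth functions act on such series by Taylor expansion about the part of degree zero. For $q\in\R[[\theta]]^d$, the equation
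\begin{equation}\label{eq:jet}
P_i=q_i+I_i\Bigl(\sum_aF_a(P)\,\Xi_a\Bigr),\qquad 1\le i\le d,
\end{equation}
determines $P=J(q)$ uniquely, degree by degree. By the definition of $\Upsilon^\tau$,
\[
\sum_aF_a(J(q))\,\Xi_a=\sum_{\tau\in\cT}\Upsilon^\tau(q)\,\tau .
\]
The substitution $I_i(\tau)\mapsto I_i(\Gamma^{g^\theta}\tau)+g^\theta(i,\tau)$ defines an algebra morphism that preserves degrees. It therefore commutes with the action of $F_a$. Applying it to \eqref{eq:jet} with $q=p$, we see that the image of $J(p)$ solves \eqref{eq:jet} with $q=q(\theta)$. Consequently
\[
\sum_{\sigma\in\cT}\Upsilon^\sigma(p)\,\Gamma^{g^\theta}\sigma=\sum_{\tau\in\cT}\Upsilon^\tau(q(\theta))\,\tau .
\]
Since $(\Gamma^{g^\theta}\sigma)_\tau=\theta^{|\sigma|-|\tau|}(\Gamma^g\sigma)_\tau$, restricting the left side to $|\sigma|\le N$ keeps exactly the powers of $\theta$ up to $N-|\tau|$. This proves the claim.

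By \eqref{eq:ups}, for $\theta\in[0,1]$ and $j\ge1$ we have $|q(\theta)-p|\le C\jb p\eta$ and $|q^{(j)}(\theta)|\le C\jb p\eta^j$. If $c$ is small, then $|q(\theta)-p|\le\jb p/2$. Thus $\jb{q(\theta)}$ is comparable to $\jb p$ and $|q(\theta)|\le4s$. The chain rule and \eqref{eq:ups} now bound the derivative of order $N+1-|\tau|$ of $\Upsilon^\tau(q(\theta))$ by $C\jb p\mu(s)^{|\tau|}\eta^{N+1-|\tau|}$. Taylor's theorem at $\theta=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Shift time so that $t_0=0$, and write $\mu=\mu(s)$ and $p=\nabla u$. Let $h'\le h$ be such that $u$ exists and $|p|\le2s$ on $[0,h']$. Note that $\mu t^{\alpha/2}\le\eps\le1$ and $s\sqrt t\le1$ for $t\le h'$.

We call a pair $z=(t,x)$, $z'=(t',x')$ \emph{admissible} if $0<t'\le t\le h'$ and $0<r:=|z-z'|\le\sqrt t/2$. Define
\[
R(z,z')=p(z')-\Phi^{g_{z'z}}\bigl(u(z),p(z)\bigr),\qquad
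\Theta=s+\sup\Bigl\{\Bigl(\frac{\sqrt t}r\Bigr)^{N\alpha}|R(z,z')|+\frac{|u(z)-u(z')|}r\Bigr\},
\]
with the supremum over admissible pairs. It is finite because $u$ and $\Pi$ are smooth and $N\alpha<1$. Our aim is to show $\Theta\le Cs$. Put
\[
f_z=\Pi_z\Upsilon\bigl(u(z),p(z)\bigr),\qquad f(z)=f_z(z),\qquad w=\mathbf 1_{\{t>0\}}(f+H),
\]
so that $u=e^{t\Delta}\phi+G*w$.

\medskip\noindent\textbf{Step 1:} For admissible $(z,z')$, $\lambda\le\sqrt t$ and $\psi\in\cB_{z'}^\lambda$,
\begin{equation}\label{eq:coh}
|(f_{z'}-f_z)(\psi)|\le C\Theta\mu\,\lambda^{\alpha-1}\Bigl(\frac{r+\lambda}{\sqrt t}\Bigr)^{N\alpha}.
\end{equation}

Indeed, $f_{z'}-f_z=\Pi_{z'}E$, where $E=\Upsilon(u(z'),p(z'))-\Gamma^{g_{z'z}}\Upsilon(u(z),p(z))$. Let $|\tau|=k$. By \eqref{eq:ups}, on $\{|p|\le4s\}$ the function $\Upsilon^\tau$ is Lipschitz in $v$ with constant $Cs\mu^k$ and in $p$ with constant $C\mu^k$. With Lemma~\ref{lem:euler} this gives
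\[
|E_\tau|\le C\mu^k\Bigl(s\Theta r+|R(z,z')|+s(\mu r^\alpha)^{N+1-k}\Bigr)
\le C\Theta\mu^k\Bigl(\Bigl(\frac r{\sqrt t}\Bigr)^{N\alpha}+\Bigl(\frac r{\sqrt t}\Bigr)^{(N+1-k)\alpha}\Bigr).
\]
By \eqref{eq:norm}, this is to be multiplied by $Z\lambda^{k\alpha-1}$. Since $\mu^k\lambda^{k\alpha-1}\le\mu\lambda^{\alpha-1}(\lambda/\sqrt t)^{(k-1)\alpha}$, we obtain \eqref{eq:coh}.

\medskip\noindent\textbf{Step 2:} For $0<t\le h'$, $\lambda\le\sqrt t/8$ and $\psi\in\cB_z^\lambda$,
\begin{equation}\label{eq:rec}
|(w-f_z)(\psi)|\le C\Theta\mu\,t^{(\alpha-1)/2},\qquad |w(\psi)|\le C\Theta\mu\,\lambda^{\alpha-1}.
\end{equation}

This is a reconstruction estimate, which we prove with the mollifier of \cite{MW}. Let $\omega\ge0$ be smooth, of integral one, and supported in $\{t\le0,\ |z|\le1/2\}$. Let $\rho=\omega_0^1*\omega_0^{1/2}*\omega_0^{1/4}*\cdots$. Then $\rho\in C\cB$ and $\rho_y^\nu=\int\omega_y^\nu(y')\rho_{y'}^{\nu/2}\,dy'$. With $\nu_j=2^{-j}\lambda$, set
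\[
E_j=\int\psi(y)\,(f_y-f_z)(\rho_y^{\nu_j})\,dy .
\]
Then $E_j\to(f-f_z)(\psi)$, and
\begin{align*}
E_j-E_{j+1}={}&\iint\psi(y)\,\omega_y^{\nu_j}(y')\,(f_y-f_{y'})(\rho_{y'}^{\nu_{j+1}})\,dy'\,dy\\
&+\int(\psi*\omega_0^{\nu_j}-\psi)(y')\,(f_{y'}-f_z)(\rho_{y'}^{\nu_{j+1}})\,dy' .
\end{align*}
All pairs that occur here are admissible, with times comparable to $t$. Moreover $\|\psi*\omega_0^{\nu_j}-\psi\|_{L^1}\le C2^{-j}$. Writing $Q=\Theta\mu\lambda^{\alpha-1}(\lambda/\sqrt t)^{N\alpha}$, we get from \eqref{eq:coh}
\[
|E_0|\le CQ,\qquad |E_j-E_{j+1}|\le CQ\bigl(2^{-j((N+1)\alpha-1)}+2^{-j\alpha}\bigr).
\]
As $(N+1)\alpha>1$, the series converges and $Q\le\Theta\mu t^{(\alpha-1)/2}$. Also $|H|\le Cs\mu^{1/\alpha}\le Cs\mu t^{(\alpha-1)/2}$. This proves the first bound in \eqref{eq:rec}. The second follows from it and from
\begin{equation}\label{eq:germ}
|f_z(\psi)|\le Cs\sum_{k=1}^N\mu^k\lambda^{k\alpha-1},\qquad \lambda\le1,\quad\psi\in\cB_z^\lambda,
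\end{equation}
which holds by \eqref{eq:norm} and \eqref{eq:ups}.

\medskip\noindent\textbf{Step 3:} Fix $z=(t,x)$ with $0<t\le h'$. Let $\mathcal S_z$ be the set of smooth $\psi$ that vanish after time $t$ and satisfy
\[
\bigl(|\psi|+\sqrt t\,|\nabla\psi|+t\,|\partial_t\psi|\bigr)(t',x')\le t^{-(d+2)/2}e^{-|x'-x|/\sqrt t},\qquad 0\le t'\le t .
\]
Then
\begin{equation}\label{eq:far}
|w(\psi)|\le C\Theta\mu\,t^{(\alpha-1)/2},\qquad\psi\in\mathcal S_z .
\end{equation}

To see this, take a smooth Whitney partition of unity on $(0,t]\times\R^d$. Its pieces of generation $j\ge0$ live in parabolic boxes of size $\nu_j=c2^{-j}\sqrt t$, at times comparable to $4^{-j}t$. The corresponding piece of $\psi$ belongs to
\[
C\,2^{-j(d+2)}e^{-|x_y-x|/\sqrt t}\,\cB_y^{\nu_j}
\]
for some $y=(t_y,x_y)$ with $t_y\le t$ and $\nu_j\le\sqrt{t_y}/8$. The exponential factors of generation $j$ sum to at most $C2^{jd}$. By \eqref{eq:rec}, $|w(\psi)|\le C\Theta\mu\sum_j4^{-j}\nu_j^{\alpha-1}$, which is \eqref{eq:far}.

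\medskip\noindent\textbf{Step 4:} For $0<t\le h'$,
\begin{equation}\label{eq:duh}
|G*w(z)|+\sqrt t\,|\nabla G*w(z)|\le C\Theta\mu\,t^{(1+\alpha)/2}\le C\eps\Theta\sqrt t .
\end{equation}

Let $\lambda_j=2^{-j}\sqrt t/16$. Using smooth cut-offs, write
\[
G=\sum_{j\ge0}G_j+\bar G,\qquad K=\sum_{j\ge0}G_j+\bar K,
\]
where $G_j$ is supported in $\{c\lambda_j\le|z|\le\lambda_j\}$ and $\bar G,\bar K$ vanish for $|z|\le c\lambda_0$. The same $G_j$ can be used in both sums because $\lambda_0\le1/4$. The standard bounds on $G$ give, for $|k|\le1$,
\[
\partial_x^kG_j(z-\cdot)\in C\lambda_j^{2-|k|}\cB_z^{\lambda_j},\qquad
\partial_x^k\bar G(z-\cdot)\in Ct^{1-|k|/2}\mathcal S_z .
\]
Summing \eqref{eq:rec} over $j$ and adding \eqref{eq:far} gives \eqref{eq:duh}.

\medskip\noindent\textbf{Step 5:} $\Theta\le C(s+\eps\Theta)$.

Let $(z,z')$ be admissible and write $\inc{\psi}=\psi(z')-\psi(z)$. We have $|\inc{e^{t\Delta}\phi}|\le Csr$ and $|\inc{\nabla e^{t\Delta}\phi}|\le Csr/\sqrt t$. If $r>\lambda_0$, then $|R|\le Cs$ by Lemma~\ref{lem:euler}, and $|\inc u|\le C(s+\eps\Theta)r$ by \eqref{eq:duh}. So assume $r\le\lambda_0$. For $|k|\le1$ and $\lambda_j\ge r$,
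\begin{align*}
\partial_x^kG_j(z'-\cdot)-\partial_x^kG_j(z-\cdot)&\in Cr\lambda_j^{1-|k|}\cB_z^{2\lambda_j},\\
\partial_x^k\bar G(z'-\cdot)-\partial_x^k\bar G(z-\cdot)&\in Cr\,t^{(1-|k|)/2}\mathcal S_z .
\end{align*}
For $\lambda_j<r$ we estimate the values at $z$ and $z'$ separately. With $k=0$ this yields
\[
\bigl|\inc{G*w}\bigr|\le C\Theta\mu\Bigl(\sum_{\lambda_j<r}\lambda_j^{1+\alpha}+r\sum_{\lambda_j\ge r}\lambda_j^\alpha+rt^{\alpha/2}\Bigr)\le C\eps\Theta r,
\]
and hence $|\inc u|\le C(s+\eps\Theta)r$.

We turn to $R$. By Definition~\ref{def:model}, $\Phi^{g_{z'z}}(u(z),p(z))-p(z)=\inc{\nabla K*f_z}$. Therefore
\[
R(z,z')=\inc{\nabla e^{t\Delta}\phi}+\inc{\nabla\bar G*w}-\inc{\nabla\bar K*f_z}+\sum_{j\ge0}\inc{\nabla G_j*(w-f_z)} .
\]
The first two terms are at most $C(s+\eps\Theta)r/\sqrt t$, by \eqref{eq:far}. For the third, decompose $\bar K$ into dyadic pieces at scales $\lambda\in[\lambda_0,1/2]$. By \eqref{eq:germ} and $N\alpha<1$, it is at most
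\[
Csr\sum_\lambda\sum_{k=1}^N\mu^k\lambda^{k\alpha-1}\le Cs\,r/\sqrt t .
\]
In the last sum, each term with $\lambda_j\ge r$ is at most $C\eps\Theta r/\sqrt t$ by \eqref{eq:rec}. There are at most $C\log(\sqrt t/r)$ such terms. For $\lambda_j<r$ we use \eqref{eq:rec} at $z$. At $z'$ we write $w-f_z=(w-f_{z'})+(f_{z'}-f_z)$ and use \eqref{eq:rec} and \eqref{eq:coh}. These terms contribute at most
\[
C\Theta\mu\sum_{\lambda_j<r}\Bigl(\lambda_jt^{(\alpha-1)/2}+\lambda_j^\alpha\Bigl(\frac r{\sqrt t}\Bigr)^{N\alpha}\Bigr)
\le C\eps\Theta\Bigl(\frac r{\sqrt t}\Bigr)^{N\alpha}.
\]
Since $N\alpha<1$, we conclude that $|R|\le C(s+\eps\Theta)(r/\sqrt t)^{N\alpha}$. This completes Step 5.

\medskip
For small $\eps_0$, Step 5 gives $\Theta\le Cs$. By \eqref{eq:duh}, $u$ is then bounded and $|p|\le s+C\eps s\le3s/2$ on $[0,h']$. By continuity we may take $h'=h$, and \eqref{eq:duh} gives the first two estimates of the proposition. For admissible pairs, Lemma~\ref{lem:euler} gives
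\[
|p(z')-p(z)|\le|R(z,z')|+Cs\mu r^\alpha\le Cs(r/\sqrt t)^\alpha .
\]
Together with $|p|\le2s$, this is the third estimate.
\end{proof}

\section{Doubling of variables and a priori Lipschitz estimates}\label{sec:doubling}

In this section we replace $\mu(s)$ by $\max\{\mu(s),s^\alpha\}$. This preserves Assumption G. It also preserves Assumption N. Indeed, either $\mu$ is unchanged for large $s$, or $\mu(s_n)\le s_n^\alpha$ along a sequence $s_n\to\infty$. In the second case each interval $[s_n/2,s_n]$ contributes at least $1/2$ to the new integral. After this change, the hypothesis $s\sqrt h\le1$ of Proposition~\ref{prop:test} follows from $\eps\le\eps_0$.

The supremum bound is obtained from solutions with constant data, as in \cite{ES,SS}.

\begin{lemma}\label{lem:sup}
As long as the solution exists, $\|u(t)\|_\infty\le\|u_0\|_\infty+C_*(1+T)$, where $C_*$ may also depend on $\mu(1)$.
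\end{lemma}

\begin{proof}
Define $h_*$ by $\mu(1)h_*^{\alpha/2}=\eps_0$. Compare $u$ with the solutions started at time $t_0$ from the constants $\pm\|u(t_0)\|_\infty$. Proposition~\ref{prop:test} with $s=1$ gives $\|u(t_0+h)\|_\infty\le\|u(t_0)\|_\infty+C_1$ for $h\le h_*$. Now iterate.
\end{proof}

For a bounded function $v$ and a slope $s>0$, consider the doubled-variable quantity
\[
D_s(v)=\sup_{x,y\in\R^d}\bigl\{v(x)-v(y)-s|x-y|\bigr\}\in\bigl[0,2\|v\|_\infty\bigr].
\]
It vanishes exactly when $v$ is $s$-Lipschitz. The key step controls $D_s$ by the two neighbouring dyadic slopes at an earlier time. It requires no bound on $\nabla u$.

\begin{lemma}[One step]\label{lem:step}
Let $s\ge1$ and $\eps:=\mu(2s)h^{\alpha/2}\le\eps_0$. Let $u$ solve \eqref{eq:ren} on $[t-h,t]\subset[0,T]$. Suppose that $v=u(t-h)$ satisfies
\[
D_{2s}(v)\le A,\qquad D_{s/2}(v)\le A+s\sqrt h .
\]
Then $D_s(u(t))\le A+4C_1\eps s\sqrt h$. If $A=0$, then also $\|\nabla u(t)\|_\infty\le(1+2C_1\eps)s$.
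\end{lemma}

\begin{proof}
Define the envelopes
\[
v^+(x)=\sup_{y}\{v(y)-2s|x-y|\},\qquad v^-(x)=\inf_{y}\{v(y)+2s|x-y|\}.
\]
They are bounded and $2s$-Lipschitz, and $v^-\le v\le v^+$. By the triangle inequality,
\begin{equation}\label{eq:env}
v^+(x)-v^-(y)\le D_\sigma(v)+\sigma|x-y|,\qquad 0<\sigma\le2s .
\end{equation}
Approximate $v^+$ uniformly from above, and $v^-$ from below, by $2s$-Lipschitz functions in $C_b^\infty$. The solutions started from these functions are our test functions. The comparison principle and Proposition~\ref{prop:test} give
\begin{equation}\label{eq:sandwich}
e^{h\Delta}v^--2C_1\eps s\sqrt h\le u(t)\le e^{h\Delta}v^++2C_1\eps s\sqrt h .
\end{equation}

Fix $x\ne y$. Let $\mathbb H$ be the half-space of points closer to $x$ than to $y$, and let $\zeta\mapsto\zeta^*$ be the reflection in $\partial\mathbb H$. Set
\[
q(\zeta)=G(h,\zeta-x)-G(h,\zeta-y),\qquad m(\zeta)=\min\{G(h,\zeta-x),G(h,\zeta-y)\}.
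\]
The function $q$ is odd under the reflection and nonnegative on $\mathbb H$. Hence $Q:=\int_{\mathbb H}q$ satisfies
\[
\int m=1-Q,\qquad Q\le\tfrac12|x-y|\,\|\partial_1G(h,\cdot)\|_{L^1}=\frac{|x-y|}{2\sqrt{\pi h}} .
\]
With $e=(x-y)/|x-y|$, the same symmetry gives
\[
\int_{\mathbb H}q(\zeta)\,|\zeta-\zeta^*|\,d\zeta=\int_{\R^d}q(\zeta)\,\zeta\cdot e\,d\zeta=|x-y| .
\]
We apply \eqref{eq:env} with $\sigma=2s$ in the first integral below and with $\sigma=s/2$ in the second:
\begin{align*}
e^{h\Delta}v^+(x)-e^{h\Delta}v^-(y)
&=\int m\,(v^+-v^-)\,d\zeta+\int_{\mathbb H}q(\zeta)\bigl(v^+(\zeta)-v^-(\zeta^*)\bigr)\,d\zeta\\
&\le A(1-Q)+(A+s\sqrt h)\,Q+\frac s2|x-y|\\
&\le A+s|x-y| .
\end{align*}
Together with \eqref{eq:sandwich}, this proves the first claim.

If $A=0$, then $v^\pm=v$, and the last display says that $e^{h\Delta}v$ is $s$-Lipschitz. The gradient estimate of Proposition~\ref{prop:test}, applied to $u$ itself, gives the second claim.
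\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Put
\[
\kappa=\frac1{1+C_0^{1/\alpha}},\qquad \eps=\min\Bigl\{\eps_0,\frac\kappa{4C_1}\Bigr\},\qquad s_j=2^{j+1}(1+L),
\]
and define $h_j$ by $\mu(2s_j)h_j^{\alpha/2}=\eps$. Then $h_j\le h_{j-1}$ and $\sqrt{h_{j-1}}\le C_0^{1/\alpha}\sqrt{h_j}$. Assumption N gives
\[
\sum_{j\ge0}s_j\sqrt{h_j}=\eps^{1/\alpha}\sum_{j\ge0}s_j\,\mu(2s_j)^{-1/\alpha}
\ge\frac{\eps^{1/\alpha}}2\int_{2s_0}^\infty\mu(s)^{-1/\alpha}\,ds=\infty .
\]
We can therefore choose $J\ge2$ so that the numbers
\[
A_j=\kappa\sum_{i=j}^{J-1}s_i\sqrt{h_i},\qquad 0\le j\le J,
\]
satisfy $A_0\ge2(L+C_*(1+T))$. Note that $A_J=0$ and that
\begin{equation}\label{eq:gaps}
A_{j-1}-A_{j+1}\le s_j\sqrt{h_j},\qquad A_{j+1}+4C_1\eps s_j\sqrt{h_j}\le A_j,\qquad 1\le j\le J-1 .
\end{equation}
We claim that $u$ exists on $[0,T]$ and that
\begin{equation}\label{eq:claim}
D_{s_j}(u(t))\le A_j,\qquad 0\le j\le J .
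\end{equation}

For $t\le\min\{h_0,T\}$, Proposition~\ref{prop:test} with $s=s_0/2$ gives existence and $\|\nabla u(t)\|_\infty\le s_0$. So \eqref{eq:claim} holds for these $t$.

Suppose now that \eqref{eq:claim} holds on $[0,t_1]$, where $h_0\le t_1<T$. The case $j=J$ says that $\|\nabla u(t_1)\|_\infty\le s_J=2s_{J-1}$. By Proposition~\ref{prop:test}, the solution extends to $t_2=\min\{t_1+h_{J-1},T\}$. Let $t\in[t_1,t_2]$.
\begin{itemize}
\item For $j=0$, \eqref{eq:claim} follows from Lemma~\ref{lem:sup}.
\item For $1\le j\le J-1$ we have $t-h_j\in[0,t_1]$. By \eqref{eq:gaps}, Lemma~\ref{lem:step} applies with $s=s_j$, $h=h_j$ and $A=A_{j+1}$, and it gives $D_{s_j}(u(t))\le A_j$.
\item For $j=J$ we use the second part of that lemma, with $s=s_{J-1}$ and $A=A_J=0$. It gives $\|\nabla u(t)\|_\infty\le(1+2C_1\eps)s_{J-1}\le s_J$.
\end{itemize}
After finitely many such steps we reach $T$. Thus $\|\nabla u(t)\|_\infty\le s_J$ on $[0,T]$. Finally, Proposition~\ref{prop:test} on $[t-h,t]$, with $s=s_J$ and $h=\min\{t,h_{J-1}\}$, gives the H\"older bound.
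\end{proof}

\begin{remark}
If $\mu(s)\lesssim\jb s^\alpha$, that is, for growth of order at most $2-\beta$, then $s_j\sqrt{h_j}$ is bounded below. The proof then gives the explicit bound
$\|\nabla u(t)\|_\infty\le(1+\|\nabla u_0\|_\infty)\exp\bigl(C'(1+T+\|u_0\|_\infty)\bigr)$.
\end{remark}

\section{Gradient blow-up without the Nagumo condition}\label{sec:blowup}

Let $B(x_1)=|\sin\pi x_1|^\alpha$ and let $B_n$ be its mollifications, so that $\xi^n=B_n'$. We first check that these noises are admissible in Theorem~\ref{thm:global}.

\begin{lemma}\label{lem:canonical}
The canonical models of $\xi^n$ have uniformly bounded norms.
\end{lemma}

\begin{proof}
For intervals $I$ of length at most $2$ we have $\int_I|B_n'|\le C|I|^\alpha$, uniformly in $n$. We show by induction on $|\tau|\le N$ that $|g_{z'z}(i,\tau)|\le C|z-z'|^{\alpha|\tau|}$ for all $z,z'$.

The induction hypothesis gives $|(\Pi_z\tau)(y)|\le C|\xi^n(y)|\,|y-z|^{\alpha(|\tau|-1)}$. Consider a parabolic ball of radius $\lambda\le1$ centred within distance $r$ of $z$. The average of $|\Pi_z\tau|$ over it is at most $C\lambda^{\alpha-1}(\lambda+r)^{\alpha(|\tau|-1)}$. With $r=0$ this is the first bound in \eqref{eq:norm}. Now take $r=|z-z'|$ and decompose $\partial_iK$ into dyadic pieces. Since $\alpha|\tau|<1$,
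\[
|g_{z'z}(i,\tau)|\le C\sum_{\lambda<r}\lambda^\alpha r^{\alpha(|\tau|-1)}+C\sum_{\lambda\ge r}r\lambda^{\alpha|\tau|-1}\le Cr^{\alpha|\tau|}.
\qedhere
\]
\end{proof}

The blow-up is driven by a bounded profile with a vertical tangent at the minimum of $B$. Such profiles also underlie interior gradient blow-up for smooth superquadratic equations \cite{AF}.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We take odd data depending only on $x=x_1$. With $f(s)=F(se_1)$, the equation becomes
\[
\partial_tu^n=\partial_x^2u^n+f(\partial_xu^n)\,B_n' .
\]
Since $B_n$ is even, $-u^n(t,-x)$ solves the same problem. Hence $u^n(t,0)=0$.

\medskip\noindent\textbf{Step 1: The profile.}
Fix $s_*\ge1$ such that $f(s)\ge cs\mu(s)$ for $s\ge s_*$, and let $f_*=\inf_{s\ge s_*}f(s)>0$. Put
\[
\Lambda(p)=\int_p^\infty\frac{ds}{f(s)},\qquad p\ge s_* .
\]
We use Hardy's inequality $\int_0^\infty\bigl(\int_p^\infty g(s)\,ds/s\bigr)^qdp\le q^q\int_0^\infty g^q$, for $g\ge0$, with $q=1/\alpha$. It gives
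\[
\int_{s_*}^\infty\Lambda(p)^{1/\alpha}\,dp\le C\int_{s_*}^\infty\mu(s)^{-1/\alpha}\,ds<\infty .
\]
So $\Lambda$ is a decreasing bijection onto $(0,\Lambda(s_*)]$. The set of $y>0$ with $\Lambda^{-1}(y^\alpha/2)>p$ has length $(2\Lambda(p))^{1/\alpha}$. By the layer-cake formula,
\[
W(x)=\int_0^x\Lambda^{-1}(y^\alpha/2)\,dy
\]
is finite for small $x$, and $W(0+)=0$. Choose $x_*\in(0,1/8)$ so small that $W(x_*)\le\delta/4$ and
\[
x+x^\alpha/2\le B(x)\le\Lambda(s_*)/2\qquad\text{on }[0,x_*].
\]

\medskip\noindent\textbf{Step 2: The initial condition.}
Let $\phi$ be smooth and $1$-periodic, with $|\phi|\le\delta$, $\phi(x_*)=\delta$, and $\phi=-\delta$ outside $[x_*/2,2x_*]+\mathbb Z$. By Lemma~\ref{lem:canonical} and Proposition~\ref{prop:test}, there is $T_1\in(0,T]$, independent of $n$, with the following property. The solution started from $\phi$ exists on $[0,T_1]$ and is at least $\delta/2$ at $x_*$ during this time. We also require $f_*T_1\le\delta/4$.

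Next choose $x_0\in(0,x_*/2)$ with $W(x_0)<f_*T_1$. Let $u_0$ be smooth, odd and $1$-periodic, with $0\le u_0\le\delta$ on $[0,1/2]$ and $u_0=\delta$ on $[x_0,1/4]$. Then $u_0\ge\phi$. Hence $u^n(t,x_*)\ge\delta/2$ for $t\le T_1$, as long as $u^n$ exists.

\medskip\noindent\textbf{Step 3: The contradiction.}
Suppose that, along a subsequence, $u^n$ exists on $[0,T_1]$ with $|\partial_xu^n|\le M$. Choose $\eta>0$ with $3\eta\le\Lambda(s_*)/2$ and $\Lambda^{-1}(3\eta)>M$. Take $n$ in the subsequence with $\|B_n-B\|_\infty\le\eta$. Define $V$ on $[0,x_*]$ by
\[
V(0)=0,\qquad \Lambda(V'(x))=B_n(x)+2\eta-x .
\]
The right-hand side lies in $[\eta+x^\alpha/2,\Lambda(s_*)]$. So $V$ is smooth, $0\le V\le W$, and $V'(0)>M$. Differentiating the definition gives
\[
V''+f(V')B_n'=f(V')\ge f_* .
\]
Hence $\underline u(t,x)=V(x)+f_*t-W(x_0)$ is a subsolution on $[0,T_1]\times[0,x_*]$.

The difference $\underline u-u^n$ satisfies a linear parabolic inequality with bounded drift and no zeroth-order term. Its maximum is therefore attained on the parabolic boundary. It is not attained at $x=0$, where $\partial_x(\underline u-u^n)>0$. At $x=x_*$ we have $\underline u\le\delta/2\le u^n$. At $t=0$ we have $\underline u\le0\le u_0$ on $[0,x_0]$, and $\underline u\le\delta/4\le u_0$ on $[x_0,x_*]$. Thus $\underline u\le u^n$ throughout, and
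\[
0=u^n(T_1,0)\ge f_*T_1-W(x_0)>0 .
\]
This is a contradiction.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Young regime}

Let $\beta<\gamma<1-\beta$ and choose $\beta'$ with $\beta<\beta'<\min\{\gamma,1-\gamma\}$. Bony's product estimate and the Schauder estimate give
\[
\Bigl\|\int_0^te^{(t-t')\Delta}\bigl(v\xi\bigr)(t')\,dt'\Bigr\|_{\cC^{1+\gamma}}
\le C\int_0^t(t-t')^{-\frac{1+\gamma+\beta'}2}\,\|v(t')\|_{\cC^\gamma}\|\xi(t')\|_{\cC^{-\beta'}}\,dt' .
\]
The exponent is larger than $-1$, and $u\mapsto F_a(u,\nabla u)$ is locally Lipschitz from $\cC^{1+\gamma}$ to $\cC^\gamma$. As in \cite{Iss}, the contraction principle gives a unique maximal mild solution, which can stop only through explosion of its $\cC^{1+\gamma}$ norm. On compact subintervals of its interval of existence, the solution depends continuously on $u_0\in\cC^{1+\gamma}$ and on $\xi_a\in L^q_T\cC^{-\beta'}$, for $q$ large.

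\begin{proof}[Proof of Corollary \ref{cor:young}]
Here $N=1$. Mollify $u_0$ in space and $\xi_a$ in space and time. The mollifications converge in the topologies just mentioned. Their canonical models have norm at most $C(1+\sum_a\|\xi_a\|_{L^\infty_T\cC^{-\beta}})$. By Theorem~\ref{thm:global}, the approximate solutions are bounded in $\cC^{1+\alpha}$, uniformly on $[t_1,T]$ for each $t_1>0$. This bound passes to the limit on the interval of existence and excludes explosion.

For $F(p)=|p|^2$ take $\mu(s)=\jb s$. Assumption N fails, since $\alpha<1$. Let $\xi$ and $u_0$ be as in Theorem~\ref{thm:blowup}. If a mild solution existed on $[0,T]$, continuous dependence would bound $u^n$ in $C_T\cC^{1+\gamma}$ for large $n$. This contradicts that theorem.
\end{proof}

\subsection{The full subcritical regime}

Let $\beta\in(0,1)$ and fix $\gamma\in(0,\alpha)$. We use the following form of the local theory; see \cite[Theorem 7.8, Proposition 7.11, Corollary 7.12]{Hai} and \cite{BCCH}.

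\begin{theorem}\label{thm:local}
For every periodic admissible model and every $u_0\in\cC^{1+\gamma}(\mathbb T^d)$, the fixed point problem
\[
U=\mathcal P\mathbf 1_+\Bigl(\sum_aF_a(U,DU)\,\Xi_a+H(U,DU)\Bigr)+Gu_0
\]
has a unique maximal solution, with reconstruction $u$ and lifetime $T^*>0$. If $T^*<\infty$, then $\|u(t)\|_{\cC^{1+\gamma}}$ is unbounded as $t\uparrow T^*$. If models and data converge, the corresponding solutions converge locally uniformly on $(0,T^*)\times\mathbb T^d$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:spde}]
We first identify the equation for a smooth model. Up to terms of homogeneity at least one, $U(z)=u(z)\mathbf 1$, and $DU(z)$ solves \eqref{eq:jet} with $q=\nabla u(z)$. The right-hand side of the abstract equation is therefore $\Upsilon(u,\nabla u)+H(u,\nabla u)\mathbf 1$, up to terms of positive homogeneity. For a smooth model, reconstruction consists in applying $\Pi_z$ and evaluating at $z$ \cite[Remark 3.15]{Hai}. This annihilates the terms of positive homogeneity, so $u$ solves \eqref{eq:ren}.

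Now approximate the given model by smooth ones, and $u_0$ by its mollifications. Suppose that $T^*<\infty$. The norms of the approximating models on $[0,T^*]$ are bounded. By Theorem~\ref{thm:global}, the approximate solutions are bounded in $\cC^{1+\alpha}$, uniformly on $[T^*/2,T^*]$. By Theorem~\ref{thm:local} and lower semicontinuity of the H\"older norm, $u$ obeys the same bound on $[T^*/2,T^*)$. This contradicts the explosion criterion.
\end{proof}

\end{document}
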